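\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bG}{{\mathbb G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Th}{Theorem}
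\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Bogdanova--Vologodsky theorem]
{A short proof of the Bogdanova--Vologodsky theorem on quantizations in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogdanova and Vologodsky proved that a Frobenius-constant quantization of a symplectic variety, tensored with the opposite of a central reduction of differential operators, agrees away from $h=0$ with an Azumaya algebra, and they found the Brauer class of that algebra at $h=0$. We give a short proof, in which the Azumaya algebra is built from a single ideal of the tensor product by a computation with $2\times 2$ block matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Frobenius-constant quantizations.}
Fix a perfect field $k$ of characteristic $p>2$ and a smooth symplectic variety $(X,\omega)$ over $k$ of dimension $2n$. We use the Frobenius morphism $X\to X'$ to regard sheaves on $X$ as sheaves on the Frobenius twist $X'$, so that $\cO_{X'}=\cO_X^p\subset\cO_X$.

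A \emph{quantization} of $(X,\omega)$ is a sheaf $\cO_h$ of flat, $h$-adically complete $k[[h]]$-algebras with an identification $\cO_h/h=\cO_X$, under which $h^{-1}[\,\cdot\,,\cdot\,]$ reduces to the Poisson bracket. A \emph{Frobenius-constant} structure on it is a $k[[h]]$-algebra isomorphism $s$ from $\cO_{X'}[[h]]$ onto the center of $\cO_h$ such that $s(f^p)\equiv\tilde f^p \bmod h^{p-1}$ whenever $\tilde f$ lifts $f\in\cO_X$. It makes $\cO_h$ a locally free algebra of rank $p^{2n}$ on the formal scheme $X'[[h]]=(X',\cO_{X'}[[h]])$.

Bezrukavnikov and Kaledin \cite{bk} attach two invariants to $(X,\cO_h,s)$:
$$[\eta]\in H^0_{Zar}(X,\Omega^1_X/d\cO_X),\qquad \gamma=\rho(X,\cO_h,s)\in H^1_{et}(X',\cO_X^*/\cO_{X'}^*).$$
The first satisfies $d[\eta]=\omega$ and encodes the restricted Poisson structure induced on $\cO_X$. The second is recalled in \S\ref{ss:gamma}. Let
$$\delta\colon H^1_{et}(X',\cO_X^*/\cO_{X'}^*)\to H^2_{et}(X',\cO_{X'}^*)$$
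be the boundary map. Its target contains the Brauer group $\Br(X')$. In \cite{bv} the sheaf $\cO_X^*/\cO_{X'}^*$ is written as $\cO_{X'}^*/\cO_{X'}^{*p}$; the map $f\mapsto f^p$ identifies the two sheaves and their boundary maps.

\subsection{The central reduction of differential operators.}\label{ss:D}
Let $D_X$ be the sheaf of crystalline differential operators, and let $D_{X,h}\subset D_X[h]$ be generated by $h$, $\cO_X$ and $hT_X$. On an open set where $[\eta]$ is represented by a form $\eta$, let $\cD_\eta$ be the $h$-completed quotient of $D_{X,h}$ by the relations
\begin{equation}\label{pcurv}
(h\theta)^p-h^{p-1}(h\theta^{[p]})=(\iota_\theta\eta)^p,\qquad \theta\in T_X.
\end{equation}
Both sides of \eqref{pcurv} are central, and both are additive and $p$-linear in $\theta$. For two representatives $\eta_1,\eta_2$ there is an isomorphism
\begin{equation}\label{glue}
\cD_{\eta_1}\iso\cD_{\eta_2},\qquad f\mapsto f,\quad h\theta\mapsto h\theta+\iota_\theta(\eta_1-\eta_2).
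\end{equation}
Gluing gives the algebra $\cD=\cD_{X,[\eta],h}$ of \cite{bv}, which is locally free of rank $p^{4n}$ over $\cO_{X'}[[h]]$. Put
$$\cB=\cO_h\otimes_{\cO_{X'}[[h]]}\cD^{op}.$$

\subsection{Main result.}
We write $(h^{-1})$ for the result of inverting $h$. The following is \cite[Theorem 1]{bv}, which is stated there for algebraically closed $k$ and corrects \cite[Proposition 1.24]{bk}.

\begin{Th}[Bogdanova--Vologodsky]\label{main}
Let $(X,\cO_h,s)$ be a Frobenius-constant quantization of $(X,\omega)$ with invariants $[\eta]$ and $\gamma$. There is an Azumaya algebra $\cO_h^\sharp$ on $X'[[h]]$ such that:
\begin{itemize}
\item[(i)] the $\cO_{X'}((h))$-algebras $\cB(h^{-1})$ and $\cO_h^\sharp(h^{-1})$ are isomorphic;
\item[(ii)] the class of $\cO_h^\sharp/h$ in $\Br(X')$ is $\delta(\gamma)$. If $H^2(X,\cO_X)=0$, then the class of $\cO_h^\sharp$ in $\Br(X'[[h]])$ is the pullback of $\delta(\gamma)$.
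\end{itemize}
\end{Th}

The only earlier proof we know is that of \cite{bv}, on which the papers \cite{mu} and \cite{bktv} build. It rests on a Basic Lemma about central extensions of groups of Poisson automorphisms by the affine Grassmannian of $\bG_m$. That lemma is obtained by finding generators of a commutator subgroup, classifying central extensions of $\alpha_p^{2n}$, and checking the invariance of a connection, with a separate computation for $p=3$. Results on loop groups then give the existence of an invariant lattice. The proof below needs none of these steps. Beyond standard facts on descent and Azumaya algebras, it uses only the two results of \cite{bk} that are already needed to define $\gamma$.

\subsection{Plan of the proof.}
Both $\cO_h$ and $\cD$ map onto $\cO_X$: the first by reduction modulo $h$, the second by restricting symbols to the graph of $\eta$. Let $J$ be the kernel of the resulting map from $B$ to functions on $X$, where $B$ denotes the algebra $\cB$ over a flat chart of $X'$. We consider
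$$K=\{f\in J\mid [f,J]\subset hJ\},\qquad H=B[h^{-1}K]\subset B(h^{-1}).$$
In Darboux coordinates $H$ turns out to be the algebra of $2\times2$ block matrices that are block upper triangular modulo $h$. The sizes of the diagonal blocks are
\begin{equation}\label{ranks}
r_+=p^{2n}\,\frac{p^n+1}{2},\qquad r_-=p^{2n}\,\frac{p^n-1}{2}.
\end{equation}
Because $r_+\ne r_-$, the full matrix algebra can be recovered from $H$ and $J$ without coordinates. These matrix algebras therefore glue, and this proves (i).

For (ii), the upper left block gives an Azumaya algebra $\cA$ on $X'$, Morita equivalent to $\cO_h^\sharp/h$. Each Darboux frame gives a local isomorphism $\cA\cong\cA^{op}$, and these isomorphisms differ by a cocycle of class $-2\gamma$. So $2[\cA]=2\delta(\gamma)$, and one may cancel the $2$.

Several ideas here are borrowed. The graph of $\eta$ is central to \cite{bv}, and so is the use of the symmetry $h\mapsto-h$ in the proof of (ii). Dividing the ideal of a Lagrangian subvariety by $h$ is a standard construction \cite[\S7.1]{ks}, and Mundinger \cite[\S3.2]{mu} uses the fact that in characteristic $p$ it produces an Azumaya algebra. Our ideal $J$ is only isotropic. We treat its symplectic normal directions by analogy with the symplectic spinors of Boutet de Monvel and Guillemin \cite{bg}, see also \cite{guw}; the two blocks correspond to even and odd spinors. The way we recover the matrix algebra from $H$ is modeled on the classical theory of hereditary orders \cite[\S39]{re}.

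\subsection{Plan of the paper.}
Section \ref{s:review} states the results of \cite{bk} that we use. In \S\ref{s:reduction} we deduce Theorem \ref{main} from a statement about one ideal in a restricted Weyl algebra, Proposition \ref{key}, which is proved in \S\ref{s:order}. The case $n=0$ is trivial, and we assume $n\geq1$.

\section{Review of the Bezrukavnikov--Kaledin theory}\label{s:review}
The material of this section is due to Bezrukavnikov and Kaledin \cite[\S\S3--4]{bk}. We follow the normalizations of the summary in \cite[\S2]{bv}.

\subsection{The Darboux Lemma.}\label{ss:darboux}
Let $R$ be a commutative $k$-algebra. We say that pairs $(x_i,y_i)$, $1\le i\le m$, of elements of an $R[[h]]$-algebra form a \emph{Weyl system} if
$$[y_i,x_j]=\delta_{ij}h,\qquad [x_i,x_j]=[y_i,y_j]=0,\qquad x_i^p=y_i^p=0.$$
The $R[[h]]$-algebra with these generators and relations is the \emph{restricted Weyl algebra} $W_m(R)$. It is a free module of rank $p^{2m}$, and $W_m(R)/h=R[x,y]/(x_i^p,y_i^p)$.

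Given a morphism $\Spec R\to X'$ and a coherent $\cO_{X'}[[h]]$-module $\cF$, let $\cF_R$ be the inverse limit of the $R$-modules obtained by pulling back the sheaves $\cF/h^m$. A \emph{frame} over $R$ is an isomorphism of $R[[h]]$-algebras
$$\phi\colon W_n(R)\iso(\cO_h)_R$$
such that, in the resulting coordinates $x_i,y_i$ on $(\cO_X)_R$, the class $[\eta]$ is represented by $\sum y_i\,dx_i$. Here forms are relative to $R$.

The first result we use is the Darboux Lemma: \emph{frames exist locally for the fpqc topology on $X'$}. We fix an fpqc covering $\{\Spec R_i\to X'\}$ with frames $\phi_i$. We may assume that each $\Spec R_i$ lies over an affine open subset on which $[\eta]$ is represented by a form.

\subsection{The invariant $\gamma$.}\label{ss:gamma}
Let $G$ be the group scheme $R\mapsto\Aut_{R[[h]]}W_n(R)$, let $G^{\ge m}$ be the subgroup of automorphisms that are trivial modulo $h^m$, and put $G_0=G/G^{\ge1}$. Let $T$ be the quotient of the group scheme $R\mapsto (W_n(R)/h)^*$ by $\bG_m$. The second result we use is this: \emph{every point of $G^{\ge1}$ is locally of the form $\Ad_a$ for a unit $a$, and $\Ad_a\mapsto a\bmod h$ defines an isomorphism $G^{\ge1}/G^{\ge2}\iso T$.}

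Let $\alpha$ be the $R$-linear anti-involution of $W_n(R)$ that fixes all $x_i,y_i$ and sends $h$ to $-h$. It is the identity modulo $h$. The involution $\tau(g)=\alpha g\alpha$ of $G$ acts trivially on $G_0$ and by inversion on $T$. Since $T$ is killed by the odd number $p$, we get $G/G^{\ge2}=T\rtimes G_0$, with $G_0$ embedded as the subgroup fixed by $\tau$. If $c(g)$ denotes the $T$-component of $g\in G$, then
\begin{equation}\label{tau}
\tau(g)g^{-1}\in G^{\ge1}\quad\text{has image}\quad c(g)^{-2}\in T.
\end{equation}
The elements
$$\gamma_{ij}=\phi_i\bigl(c(\phi_i^{-1}\phi_j)\bigr)$$
form a cocycle with values in the group scheme $(\Res_{X/X'}\bG_m)/\bG_m$ over $X'$. This group scheme is smooth and affine, so the corresponding torsor is \'etale locally trivial. Its class in $H^1_{et}(X',\cO_X^*/\cO_{X'}^*)$ is, by definition, $\gamma$.

\section{Reduction of the main theorem to a statement on the Weyl algebra}\label{s:reduction}

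\subsection{An ideal in $\cB$.}
Let $B$ be an $R[[h]]$-algebra and $J\subset B$ a two-sided ideal. We call $(B,J)$ \emph{standard} if there is a Weyl system
\begin{equation}\label{system}
(a_j,b_j),\ 1\le j\le 2n,\qquad (u_i,v_i),\ 1\le i\le n,
\end{equation}
that identifies $B$ with $W_{3n}(R)$ and for which $J$ is generated by $h$ and all the $b_j$, $u_i$, $v_i$.

The formulas $h\mapsto0$, $f\mapsto f$, $h\theta\mapsto\iota_\theta\eta$ are compatible with \eqref{pcurv} and \eqref{glue}, so they define a homomorphism $\cD\to\cO_X$. Multiplying it with the reduction map $\cO_h\to\cO_X$, we obtain a surjection of algebras
$$\epsilon\colon\cB\to\cO_X.$$
Let $\cJ$ be its kernel, and let $J_R$ be the kernel of $\cB_R\to(\cO_X)_R$.

\begin{lm}\label{standard}
If $\Spec R$ maps to a member of our covering, then $(\cB_R,J_R)$ is standard.
\end{lm}

\begin{proof}
The frame gives generators $\hat x_i,\hat y_i$ of $(\cO_h)_R$. Let $x_i,y_i$ be their images in $(\cO_X)_R\subset\cD_R$, so that $\eta=\sum y_i\,dx_i+dg$ for some $g\in(\cO_X)_R$. Since $\Omega^1_{X/X'}=\Omega^1_X$, the module $(T_X)_R$ consists of the $R$-linear derivations of $(\cO_X)_R$. Relation \eqref{pcurv} holds for all of them, by additivity and $p$-linearity. The algebra $\cD_R$ is generated by the $x_i,y_i$ and the elements
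$$u_i=h\partial_{x_i}-y_i-\frac{\partial g}{\partial x_i},\qquad v_i=h\partial_{y_i}-\frac{\partial g}{\partial y_i}.$$
Each of $u_i,v_i$ has the form $h\theta-\iota_\theta\eta$ with $\theta^{[p]}=0$ and $\theta^{p-1}(\iota_\theta\eta)=0$. Hence Jacobson's formula and \eqref{pcurv} give
$$(h\theta-\iota_\theta\eta)^p=(h\theta)^p-(\iota_\theta\eta)^p-h^{p-1}\theta^{p-1}(\iota_\theta\eta)=0.$$
Thus $\cB_R$ is generated by $\hat x_i,\hat y_i,x_i,y_i,u_i,v_i$, and all these elements have $p$-th power zero. Recalling that the product of $\cD$ is reversed in $\cB$, we find that the only nonzero commutators among them are, up to order,
$$[\hat y_i,\hat x_i]=[x_i,u_i]=[y_i,v_i]=[v_i,u_i]=h.$$
In particular $y_i+u_i$ and $x_i-v_i$ commute with $u_i$ and $v_i$, and $[x_i-v_i,\,y_i+u_i]=h$. It follows that the pairs
$$(a_i,b_i)=(\hat x_i,\ \hat y_i-y_i-u_i),\quad (a_{n+i},b_{n+i})=(y_i+u_i,\ x_i-v_i-\hat x_i),\quad (u_i,v_i)$$
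satisfy the commutation relations of a Weyl system. Each entry is a linear combination of commuting generators, so its $p$-th power is zero. The entries generate $\cB_R$. We get a surjection $W_{3n}(R)\to\cB_R$ of projective $R[[h]]$-modules of rank $p^{6n}$, which must be bijective.

Finally, $\epsilon$ kills $h,b_j,u_i,v_i$ and sends $a_i,a_{n+i}$ to $x_i,y_i$. So it maps the quotient $\cB_R/(h,b_j,u_i,v_i)=R[a]/(a_j^p)$ isomorphically onto $(\cO_X)_R$.
\end{proof}

\subsection{The key proposition.}
Let $r_\pm$ be as in \eqref{ranks}, and put $r=r_++r_-=p^{3n}$. We write $r\times r$ matrices in block form, with diagonal blocks of sizes $r_+$ and $r_-$. A star denotes an arbitrary block with entries in $R[[h]]$.

\begin{pr}\label{key}
To every standard pair $(B,J)$ over a commutative $k$-algebra $R$ one can attach $R[[h]]$-subalgebras $B\subset H\subset M\subset B(h^{-1})$ and a two-sided ideal $P\subset H$ containing $J$, with the following properties.
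\begin{itemize}
\item[(a)] The modules $P$, $H$, $M$ do not depend on the system \eqref{system}, and their formation commutes with extension of scalars $R\to R'$. Moreover $h^NM\subset B$ for some $N$ depending only on $k$ and $n$.
\item[(b)] There is an isomorphism of $R[[h]]$-algebras $M\cong\Mat_r(R[[h]])$ under which
$$H=\begin{pmatrix}*&*\\ h*&*\end{pmatrix},\qquad P=\begin{pmatrix}h*&*\\ h*&*\end{pmatrix}.$$
\item[(c)] If an $R$-linear anti-automorphism of $B$ sends $h$ to $-h$ and $J$ onto $J$, then it preserves $H$ and $P$.
\end{itemize}
\end{pr}

We assume this proposition for the rest of the section.

\subsection{Proposition \ref{key} implies part (i) of the theorem.}
Apply the proposition to the pairs $(\cB_{R_i},J_{R_i})$. Each of the resulting modules $P$, $H$, $M$ lies between $h\cB_{R_i}$ and $h^{-N}\cB_{R_i}$. It therefore corresponds to a submodule of the pullback of the coherent $\cO_{X'}$-module $h^{-N}\cB/h\cB$. By (a), these submodules agree on $\Spec R_i\times_{X'}\Spec R_j$. Faithfully flat descent yields coherent $\cO_{X'}[[h]]$-modules
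$$h\cB\subset\cP\subset\cH\subset\cO_h^\sharp\subset h^{-N}\cB,$$
with $\cJ\subset\cP$ and $\cB\subset\cH$.

For modules between $h\cB$ and $h^{-N}\cB$, an inclusion $\cL_1\cL_2\subset\cL_3$ means that the map of coherent $\cO_{X'}$-modules
$$(\cL_1/h^{N+1}\cB)\otimes(\cL_2/h^{N+1}\cB)\to h^{-2N}\cB/\cL_3$$
vanishes, and this can be checked on the covering. So, by (b), $\cH$ and $\cO_h^\sharp$ are subalgebras of $\cB(h^{-1})$, and $\cP$ is a two-sided ideal of $\cH$ and a left ideal of $\cO_h^\sharp$.

The coherent module $\cO_h^\sharp$ has no $h$-torsion, and $\cO_h^\sharp/h$ becomes $\Mat_r(R_i)$ over $R_i$. Hence $\cO_h^\sharp$ is locally free, and it is an Azumaya algebra by Nakayama's lemma. Since $\cB\subset\cO_h^\sharp\subset h^{-N}\cB$, we have $\cO_h^\sharp(h^{-1})=\cB(h^{-1})$. This proves (i).

\subsection{Proposition \ref{key} implies part (ii) of the theorem.}
We need a global counterpart of $\alpha$ for the algebra $\cD$.

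\begin{lm}\label{dagger}
There is an $\cO_{X'}$-linear anti-automorphism $\dagger$ of $\cD$ that sends $h$ to $-h$ and is the identity modulo $h$.
\end{lm}

\begin{proof}
The Pfaffian of $\omega$ is a nowhere vanishing top form $\nu$. The formal adjoint with respect to $\nu$ is the anti-involution of $D_X$ given by $f\mapsto f$ and $\theta\mapsto-\theta-\dv_\nu\theta$. Combined with $h\mapsto-h$, it gives an anti-involution of $D_{X,h}$ with
$$f^\dagger=f,\qquad (h\theta)^\dagger=h\theta+h\dv_\nu\theta.$$
If $\nu=w\,dt_1\wedge\dots\wedge dt_{2n}$ in \'etale coordinates, then $(h\partial_{t_j})^\dagger=w^{-1}(h\partial_{t_j})w$. So $\dagger$ fixes the central elements $(h\partial_{t_j})^p$. The relations \eqref{pcurv} for $\theta=\partial_{t_j}$ imply all the others, so $\dagger$ descends to $\cD_\eta$. It commutes with \eqref{glue}, as one sees on generators.
\end{proof}

Put $\cA=\cH/\cP$ and $\cE_1=\cO_h^\sharp/\cP$. By (b), $\cA$ becomes $\Mat_{r_+}(R_i)$ over $R_i$, so it is an Azumaya algebra on $X'$. Likewise $\cE_1$ is an $(\cO_h^\sharp/h,\cA)$-bimodule which becomes the bimodule of $r\times r_+$ matrices. Therefore
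\begin{equation}\label{morita}
(\cO_h^\sharp/h)\otimes_{\cO_{X'}}\cA^{op}\iso{\mathcal E}nd_{\cO_{X'}}(\cE_1),
\end{equation}
and $[\cO_h^\sharp/h]=[\cA]$. Since $\cJ\subset\cP$, there is a homomorphism $\kappa\colon\cO_X=\cB/\cJ\to\cA$. It induces a morphism of central extensions of \'etale sheaves
\begin{equation}\label{extensions}
\begin{array}{ccccccccc}
1&\to&\cO_{X'}^*&\to&\cO_X^*&\to&\cO_X^*/\cO_{X'}^*&\to&1\\[2pt]
&&\|&&\downarrow&&\downarrow&&\\[2pt]
1&\to&\cO_{X'}^*&\to&\cA^*&\to&\underline{\Aut}(\cA)&\to&1.
\end{array}
\end{equation}

We now compare $\cA$ with $\cA^{op}$. The anti-automorphism
$$\beta_i=(\phi_i\alpha\phi_i^{-1})\otimes\dagger$$
of $\cB_{R_i}$ sends $h$ to $-h$. It is the identity modulo $h$, so it preserves $J_{R_i}$. By (c) it induces an isomorphism $\cA_{R_i}\iso\cA^{op}_{R_i}$. On an overlap, with $g=\phi_i^{-1}\phi_j$, we have
$$\beta_i^{-1}\beta_j=\bigl(\phi_i\,\tau(g)g^{-1}\phi_i^{-1}\bigr)\otimes\Id.$$
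By \eqref{tau}, this is locally conjugation by a unit $a\otimes1$ such that $a\bmod h$ represents $\gamma_{ij}^{-2}$. The image of $a\otimes1$ in $\cA$ is $\kappa(a\bmod h)$. Hence the $\underline{\Aut}(\cA)$-torsor $\underline{\Isom}(\cA,\cA^{op})$ is induced from the torsor of class $-2\gamma$ along the right vertical arrow of \eqref{extensions}.

For any form $\cA_1$ of $\cA$, the boundary map of the lower row of \eqref{extensions} sends $\underline{\Isom}(\cA,\cA_1)$ to $[\cA_1]-[\cA]$. Indeed, if $\cA_1$ is glued from copies of $\cA$ by automorphisms $\Ad_{m_{ij}}$, then $\cA_1\otimes\cA^{op}$ is glued from copies of ${\mathcal E}nd_{\cO_{X'}}(\cA)$ by conjugating with the operators of left multiplication by $m_{ij}$. Taking $\cA_1=\cA^{op}$, we obtain
$$-2[\cA]=-2\delta(\gamma).$$
The class $[\cA]=[\cO_h^\sharp/h]$ is killed by the degree $r=p^{3n}$ of $\cO_h^\sharp/h$, and $\gamma$ is killed by $p$. As $p$ is odd, it follows that $[\cO_h^\sharp/h]=[\cA]=\delta(\gamma)$.

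Suppose finally that $H^2(X,\cO_X)=0$, so that $H^2(X',\cO_{X'})=0$. We must show that the Azumaya algebra $\cC=\cO_h^\sharp\otimes_{\cO_{X'}}\cA^{op}$ on $X'[[h]]$ splits. By \eqref{morita}, $\cE_1$ is a splitting bundle for $\cC/h$. Let $\cE_m$ be a splitting bundle for $\cC/h^m$. On an affine open set it is a finitely generated projective $\cC/h^m$-module. So it lifts there, uniquely up to isomorphism, to a projective $\cC/h^{m+1}$-module, and the lift is a splitting bundle by Nakayama's lemma. The automorphisms of a lift form the sheaf $1+h^m\cO_{X'}\cong\cO_{X'}$. Thus the obstruction to a global lift $\cE_{m+1}$ lies in $H^2(X',\cO_{X'})=0$. The bundle $\varprojlim\cE_m$ splits $\cC$, which completes the proof of (ii).

\section{The order attached to a standard ideal}\label{s:order}
In this section we prove Proposition \ref{key}. Let $(B,J)$ be a standard pair over $R$, and choose a system \eqref{system}.

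\subsection{The algebra $H$.}
Put
$$K=\{f\in J\mid[f,J]\subset hJ\},$$
and let $H$ be the $R[[h]]$-subalgebra of $B(h^{-1})$ generated by $h^{-1}K$. These definitions do not involve the chosen system.

\begin{lm}\label{generators}
The algebra $H$ contains $B$. It is generated over $R[[h]]$ by the elements $a_j$, $h^{-1}b_j$, $w$ and $h^{-1}ww'$, where $w$ and $w'$ run over $u_1,\dots,u_n,v_1,\dots,v_n$.
\end{lm}

\begin{proof}
Let $f\in J$, and let $\bar f$ be its image in the truncated polynomial ring $B/h$. Then $f\in K$ if and only if the $R[[h]]$-linear derivation $h^{-1}[f,\cdot\,]$ of $B$ sends the generators $b_j,u_i,v_i$ into $J$. Modulo $h$, its values on them are
$$-\partial\bar f/\partial a_j,\qquad \partial\bar f/\partial v_i,\qquad -\partial\bar f/\partial u_i.$$
The first always lies in $J/hB$. The others all do exactly when $\bar f$ contains no monomial of the form $a^\lambda v_i$ or $a^\lambda u_i$. So $K$ is the two-sided ideal generated by $h$, the $b_j$ and the products $ww'$, and the lemma follows.
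\end{proof}

\subsection{A matrix model.}
Consider the free $R[[h]]$-module
$$E=R[[h]][t_1,\dots,t_{2n},z_1,\dots,z_n]/(t_j^p,z_i^p).$$
Decompose it as $E^+\oplus E^-$ according to the parity of the total degree in the $z_i$. Since $\sum_{m=0}^{p-1}(-1)^m=1$, the ranks of $E^\pm$ are the numbers $r_\pm$ of \eqref{ranks}. The algebra $S=\End(E)=\Mat_r(R[[h]])$ splits accordingly into its block diagonal part $S^{ev}$ and its block off-diagonal part $S^{odd}$.

On $k[z]/(z^p)$ the operators $z^l\partial_z^{p-1}z^{p-1}\partial_z^m$, $0\le l,m<p$, are nonzero multiples of the matrix units. So $S$ is generated by the even operators $t_j,\partial_{t_j}$ and the odd operators $z_i,\partial_{z_i}$. The even generators commute with the odd ones. Hence $S^{ev}$ is generated by the $t_j,\partial_{t_j}$ and the products of two odd generators, and
\begin{equation}\label{odd}
S^{odd}=\sum_i\bigl(z_iS^{ev}+\partial_{z_i}S^{ev}\bigr).
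\end{equation}
Define block diagonal matrices $\pi=\diag(1,h)$ and $\pi'=\diag(h,1)$. They commute with $S^{ev}$, and $\pi\pi'=h$. For odd $\xi$ we have $\xi\pi=\pi'\xi$, and therefore
\begin{equation}\label{pi}
(\pi\xi)(\pi\xi')=h\,\xi\xi'\qquad\text{for all }\xi,\xi'\in S^{odd}.
\end{equation}

\begin{lm}\label{model}
The formulas
$$a_j\mapsto t_j,\qquad b_j\mapsto h\partial_{t_j},\qquad u_i\mapsto\pi z_i,\qquad v_i\mapsto\pi\partial_{z_i}$$
define an isomorphism $B(h^{-1})\iso S(h^{-1})$, under which
$$H=\begin{pmatrix}*&*\\ h*&*\end{pmatrix},\qquad HJH=\begin{pmatrix}h*&*\\ h*&h*\end{pmatrix}.$$
\end{lm}

\begin{proof}
By \eqref{pi}, the proposed images form a Weyl system, so we have a homomorphism. By \eqref{pi} again, the images of $a_j$, $h^{-1}b_j$ and $h^{-1}ww'$ are the generators of $S^{ev}$ listed above. Lemma \ref{generators} and \eqref{odd} now show that the image of $H$ is the subalgebra $S^{ev}\oplus\pi S^{odd}$, which is the first set of matrices. In particular $B(h^{-1})\to S(h^{-1})$ is a surjection of free $R((h))$-modules of rank $p^{6n}$, so it is bijective.

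The second set of matrices is $hS^{ev}\oplus\pi S^{odd}$. It is a two-sided ideal of $H$ that contains $h,b_j,u_i,v_i$, and by \eqref{odd} it is generated by them.
\end{proof}

\subsection{Proof of Proposition \ref{key}.}
By Lemma \ref{model}, taking diagonal blocks modulo $h$ gives
$$\bar H:=H/HJH\iso\Mat_{r_+}(R)\times\Mat_{r_-}(R).$$
Locally on $\Spec R$, a central idempotent of $\bar H$ is one of $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$. The ideals that these generate have ranks $0$, $r_-^2$, $r_+^2$, $r_+^2+r_-^2$ over $R$, and these numbers are distinct because $r_+>r_->0$. So $e=(1,0)$ is the only central idempotent for which $e\bar H$ has constant rank $r_+^2$. Define
$$P=\ker\bigl(H\to e\bar H\bigr),\qquad Q=\ker\bigl(H\to(1-e)\bar H\bigr),\qquad M=h^{-1}PQ.$$
These modules depend only on $(B,J)$, and $J\subset P$. In the matrix model,
$$P=\begin{pmatrix}h*&*\\ h*&*\end{pmatrix}=S\pi',\qquad Q=\begin{pmatrix}*&*\\ h*&h*\end{pmatrix}=\pi S,\qquad M=h^{-1}S\pi'\pi S=S.$$
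This proves (b).

The matrix model is defined over $k$. Hence $P$, $H$ and $M$ are obtained by extension of scalars from the corresponding $k[[h]]$-lattices in $W_{3n}(k)(h^{-1})$, which gives the remaining assertions of (a).

An anti-automorphism as in (c) preserves $R[[h]]$ and $K$, and therefore also $H$ and $HJH$. It acts $R$-linearly on $\bar H$, so it fixes $e$ by the characterization above. Thus it preserves $P$. This proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\end{document}
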